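\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\ap}{\alpha'}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tJ}{\tilde J}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Open String Tachyons and the Liouville Direction}

\vskip 1cm
{\bf Abstract}
\end{center}

\begin{quote}
We prove that in a linear dilaton background $\Phi=qy$ every open string, on arbitrary static unitary branes, has conformal weight at least $\ap q^2/4$. This establishes, exactly in $\ap$, the conjecture of G\'omez and Resco that tachyon condensation cannot localize a brane in the Liouville direction. For every brane whose tension grows no faster than that of the filling brane, we show that the spectrum is the whole half line $[\ap q^2/4,\infty)$.
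\end{quote}

\tableofcontents

\section{Introduction}

Open string tachyon condensation is by now well understood in the critical bosonic string. The tachyon vacuum is known in closed form \cite{Sch}, and a solution of open string field theory can be built from any given boundary conformal field theory \cite{EM}. To know what a brane can decay into, one must therefore know which boundary conditions exist. Below the critical dimension, where the dilaton $\Phi=qy$ is linear in a ``Liouville'' coordinate $y$, this question is open. G\'omez and Resco \cite{GR} noticed that the quadratic lumps of the two derivative tachyon action cannot depend on $y$. They conjectured that open tachyon condensation is impossible along the Liouville direction, and hence impossible altogether in $D=2$. The tachyon can certainly depend on $y$, as the exponential boundary interaction of \cite{FZZT} shows. We take the conjecture in the sense of the lump computation: no static brane is localized in $y$.

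What is known about this problem concerns particular boundary conditions. The Dirichlet condition on $y$ is not conformal \cite{Pol}, and a probe brane is pulled towards strong coupling \cite{Kut}. Li \cite{Li} restored conformal invariance with a boundary interaction. Rajaraman and Rozali \cite{RR} found a Dirichlet type boundary state that also satisfies Cardy's condition, which makes it a candidate counterexample. The FZZT branes \cite{FZZT} and the hairpin \cite{LVZ} extend to weak coupling. The ZZ branes \cite{ZZ} are localized, but they live in a background with a closed string tachyon condensate. For a single boson with $q=0$ a complete list of unitary boundary conditions has been proposed \cite{CLR}. For $q\neq0$ we know of no result that covers all of them.

Here we obtain three such results. The closed string tachyon is set to zero, as in \cite{GR}. The boundary interaction is arbitrary, and may couple $y$ to the other spatial fields and to Chan-Paton factors. Our assumptions are the general properties of a unitary, local boundary theory, listed in section 2. Let $L_0$ be the open string Hamiltonian of the spatial conformal field theory, and put
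\begin{equation}\label{h0}
h=\inf\spec L_0,\qquad h_0=\frac{\ap q^2}{4}.
\end{equation}
First, $h\ge h_0$ for strings stretched between any two branes. A localized brane would carry a normalizable identity operator of weight zero, so the conjecture follows. Secondly, if $h=h_0$ the lowest states obey the Neumann condition in $y$, and the spectrum fills $[h_0,\infty)$ without gaps. This excludes the state of \cite{RR}. Thirdly, if the tension of a brane inside a ball of radius $R$ grows as $e^{\gamma R}$, then
\begin{equation}\label{main}
\frac{\ap q^2}{4}\le h\le\frac{\ap\gamma^2}{4}.
\end{equation}
The filling brane has $\gamma=q$, so no condensate that leaves a brane behind can lower this exponent. All branes with $\gamma=q$ have the same set of conformal weights, and for all of them the tachyon disappears exactly at $D=2$.

The bound $h\ge h_0$ is elementary and well known in Fock representations, where the current $\pd Y$ is periodic (see for instance \cite{CTW}). The difficulty is that a general brane breaks the current algebra, so that there are no oscillators. We replace them by a sum rule of Thomas-Reiche-Kuhn type. Sum rules derived from bulk locality appear in \cite{LP}, and the use of a positive kernel with double zeros on a free spectrum is an idea from the analytic bootstrap \cite{Maz}. The upper bound in (\ref{main}) adapts to the open string an argument of Brooks \cite{Bro} for the Laplacian on a complete manifold.

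\section{What is a brane in a linear dilaton background?}

\subsection{The strip}

The background consists of a time coordinate, $d$ free spatial bosons $X^i$, one of which is $Y$, and possibly a further unitary conformal field theory of central charge $c'$. With $D=1+d+c'$, the dilaton slope $q>0$ is fixed by
\begin{equation}\label{crit}
\ap q^2=\frac{26-D}{6}.
\end{equation}
A static brane is the product of the Neumann condition for time with a unitary conformal boundary condition for the spatial theory. Time and equation (\ref{crit}) play no role until section 6.

Take the Lorentzian strip $0<\sigma<\pi$ with a brane at each end, and let $u=\tau+\sigma$, $v=\tau-\sigma$. In the interior $Y$ is a free field. Hence
\begin{equation}
J(u)=\sqrt{2/\ap}\,\pd_uY,\qquad \tJ(v)=\sqrt{2/\ap}\,\pd_vY
\end{equation}
are chiral fields, each defined on the whole real line. We assume no periodicity and no relation between them. We use only the following properties.

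\begin{itemize}
\item[(i)] {\it Unitarity.} The open string states form a nonzero Hilbert space with a unitary representation of the universal cover of $SL(2,\RR)$. Its generators obey $L_0\ge0$, $L_1^\dagger=L_{-1}$ and $[L_m,L_n]=(m-n)L_{m+n}$. We write $\cD$ for the common domain of all powers of $L_0$.

\item[(ii)] {\it Covariance.} The currents are Hermitian and polynomially bounded by the energy \cite{FH}. That is, $WJ(0)W$ is a bounded operator for some $W=(1+L_0)^{-s}$, and $J(\theta)=e^{i\theta L_0}J(0)e^{-i\theta L_0}$. Between vectors of $\cD$ they obey the linear dilaton transformation law \cite{Book}
\begin{equation}\label{ward}
i[L_m,J(\theta)]=\pd_\theta\big(e^{im\theta}J(\theta)\big)-\kappa m^2e^{im\theta},
\qquad \kappa=q\sqrt{\ap/2},
\end{equation}
for $m=0,\pm1$. The same holds for $\tJ$. Note that $h_0=\kappa^2/2$. The smeared currents $J(g)=\frac1{2\pi}\int gJ\,d\theta$, with $g\in C_c^\infty(\RR)$, preserve $\cD$.

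\item[(iii)] {\it Locality.}
\begin{align}
[J(\theta),J(\theta')]=[\tJ(\theta),\tJ(\theta')]&=2\pi i\,\delta'(\theta-\theta')
&&\text{for } |\theta-\theta'|<2\pi,\label{loc1}\\
[J(u),\tJ(v)]&=0&&\text{for } 0<u-v<2\pi.\label{loc2}
\end{align}

\item[(iv)] {\it Canonical relations.} For real $f\in C_c^\infty(0,\pi)$ the operators $X^i_f=\int f(\sigma)X^i(0,\sigma)d\sigma$ are self-adjoint and commute. For $\ell\in\RR^d$ the unitaries $e^{i\ell\cdot X_f}$ preserve $\cD$, and
\begin{equation}\label{can}
e^{-i\ell\cdot X_f}L_0\,e^{i\ell\cdot X_f}=L_0+\ell\cdot\dot X_f+a_f\,\ell^2,
\qquad a_f=\pi\ap\|f\|^2 .
\end{equation}
Here $\|f\|$ is the norm in $L^2(0,\pi)$, and the $Y$ component of the velocity is
\begin{equation}\label{vel}
\dot Y_f=\sqrt{\ap/2}\int_0^\pi f(\sigma)\big(J(\sigma)+\tJ(-\sigma)\big)d\sigma .
\end{equation}
\end{itemize}

Properties (iii) and (iv) do not depend on the boundary interaction. Two light rays $u=\theta$ and $u=\theta'$ with $0<|\theta-\theta'|<2\pi$ contain spacelike separated interior points, so (\ref{loc1}) is microcausality together with the bulk contact term. In the range (\ref{loc2}) the two rays cross at an interior point, where left and right movers commute. Equation (\ref{can}) is the effect of shifting the canonical momentum in a region away from the boundary.

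\subsection{A first example: The filling brane}

With Neumann conditions $J=\tJ=\sum J_ne^{-in\theta}$ and $[J_m,J_n]=m\delta_{m+n,0}$. The contribution of $Y$ to the Virasoro generators is
\begin{equation}
L_m=\frac12\sum_n:\!J_{m-n}J_n\!:+\,i\kappa mJ_m+\frac{\kappa^2}{2}\delta_{m,0}.
\end{equation}
The Fock vacuum with $J_0=\sqrt{2\ap}\,p$ has weight $h_0+\ap p^2$. One way to find this weight is to take the norm of
\begin{equation}\label{fock}
L_{-1}|p\rangle=(J_0-i\kappa)J_{-1}|p\rangle ,
\end{equation}
using that $J_{-1}|p\rangle$ has the same norm as $|p\rangle$. On a general brane $J_{-1}$ does not exist. We will see that the frequency one part of $J$, acting on a normalized lowest state, still has norm at most one, and that this is enough.

\section{Tachyons on arbitrary branes: A lower bound}

\subsection{Spectral measures}

The bottom of the spectrum need not be an eigenvalue, so we work with wave packets. Let $N=L_0-h$, with spectral projections $P(I)$. A \underline{ground sequence} is a sequence of unit vectors $\psi_k$ in the range of $P([0,\epsilon_k])$, where $\epsilon_k<1/2$ and $\epsilon_k\to0$. Ground sequences always exist. The operators $L_{\mp1}$ shift $N$ by $\pm1$ and are bounded on states of bounded energy. Therefore
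\begin{equation}\label{lowest}
L_1\psi_k=0,\qquad L_1L_{-1}\psi_k=2h\psi_k+O(\epsilon_k),\qquad
\|L_{-1}\psi_k\|^2\to2h .
\end{equation}

Define the generalized vectors $w_k=J(0)\psi_k$ and $\tilde w_k=\tJ(0)\psi_k$. By (ii),
\begin{equation}\label{eb}
\|WJ(0)N^j\psi_k\|\le C\epsilon_k^{\,j},\qquad j=0,1,2,\dots
\end{equation}
and likewise for $\tJ$. The measures on $[0,\infty)$ given for bounded $I$ by
\begin{equation}
\mu_k(I)=\|P(I)w_k\|^2,\quad
\tilde\mu_k(I)=\|P(I)\tilde w_k\|^2,\quad
\nu_k(I)=\langle P(I)w_k,P(I)\tilde w_k\rangle
\end{equation}
are thus polynomially bounded, uniformly in $k$. Along a subsequence they converge, against continuous functions of rapid decrease, to measures $\mu,\tilde\mu,\nu$. The inequality $|\nu(I)|^2\le\mu(I)\tilde\mu(I)$ holds in the limit, because it expresses the positivity of a two by two matrix of measures.

These measures determine the two point functions. Put $\hat g(\omega)=\frac1{2\pi}\int g(\theta)e^{i\omega\theta}d\theta$. Expanding the last exponential in $J(\theta)\psi_k=e^{i\theta N}J(0)e^{-i\theta N}\psi_k$ gives
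\begin{equation}\label{smear}
J(g)\psi_k=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\hat g^{(j)}(N)J(0)N^j\psi_k
=\hat g(N)w_k+O(\epsilon_k)
\end{equation}
in norm. We have used (\ref{eb}) and the bound $(1+h+\omega)^s|\hat g^{(j)}(\omega)|\le CA^j$ for $\omega\geq0$, which holds for some $A$ because $g$ is smooth with compact support.

\subsection{A sum rule from locality}

Let $g$ be real, smooth and supported inside $(-\pi,\pi)$. Equation (\ref{loc1}) gives
\begin{equation}
[J(g),J(g')]=-\frac{i}{2\pi}\int g'^2d\theta .
\end{equation}
The Fourier transform of $g'$ is $-i\omega\hat g$. By (\ref{smear}), the expectation value of the left hand side in $\psi_k$ tends to $-2i\int\omega|\hat g|^2d\mu$. We obtain the sum rule
\begin{equation}\label{trk}
\int_0^\infty\omega\,|\hat g(\omega)|^2\,d\mu(\omega)=\frac1{4\pi}\int_{-\pi}^{\pi}g'^2d\theta .
\end{equation}

Since $\sin\theta$ vanishes at $\pm\pi$, we can let $g\to\sin\theta$ and $g'\to\cos\theta$ in $L^2(-\pi,\pi)$. The right hand side of (\ref{trk}) tends to $1/4$, and $\hat g(\omega)$ tends pointwise to $i\sin\pi\omega/[\pi(1-\omega^2)]$. Fatou's lemma then gives
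\begin{equation}\label{kernel}
\int_0^\infty K\,d\mu\le1,\qquad
K(\omega)=\frac{4\omega\sin^2\pi\omega}{\pi^2(1-\omega^2)^2}.
\end{equation}
The kernel is non-negative, equals $1$ at $\omega=1$, and vanishes only at the other integers. Hence
\begin{equation}\label{atom}
\mu(\{1\})\le1,
\end{equation}
and equality forces $\mu$ to be supported on the integers. The same is true of $\tilde\mu$.

\subsection{The bound}

For $m=1$ and $\theta=0$, equation (\ref{ward}) reads $[L_1,J(0)]=J(0)+[N,J(0)]+i\kappa$. Acting on $\psi_k$ it becomes
\begin{equation}\label{L1w}
L_1w_k=(1+N)w_k+i\kappa\psi_k-J(0)N\psi_k .
\end{equation}
Take the scalar product with $\psi_k$. The terms containing $N$ are $O(\epsilon_k)$ by (\ref{eb}), and $\langle\psi_k,w_k\rangle$ is real because $J$ is Hermitian. Therefore
\begin{equation}\label{overlap}
\mathrm{Im}\,\langle L_{-1}\psi_k,w_k\rangle\to\kappa .
\end{equation}
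The vector $L_{-1}\psi_k$ lies in the range of $P([1,1+\epsilon_k])$. The Cauchy-Schwarz inequality, with (\ref{lowest}) and (\ref{atom}), gives
\begin{equation}\label{chain}
\kappa^2\le2h\,\limsup_k\mu_k([1,1+\epsilon_k])\le2h\,\mu(\{1\})\le2h .
\end{equation}
We have proved our first result.

\begin{quote}
{\bf I.} {\it Every open string sector with properties (i)--(iii) has $L_0\ge\ap q^2/4$.}
\end{quote}

The branes at the two ends may be different. The filling brane shows that the constant is optimal.

\section{Saturating the bound: The Neumann condition}

Throughout this section we assume $h=h_0$, that is $2h=\kappa^2>0$.

\subsection{The lowest states}

All the inequalities in (\ref{chain}) are now equalities. Thus $\mu(\{1\})=\tilde\mu(\{1\})=1$, and $\mu$, $\tilde\mu$ and $\nu$ are supported on the integers. Let $P_0=P([0,\frac12))$ and $P_1=P([1,\frac32))$, so that $L_1P_1=P_0L_1$. We have $\limsup\|P_1w_k\|^2\le1$, and (\ref{lowest}) and (\ref{overlap}) give
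\begin{equation}\label{par}
\limsup_k\Big\|P_1w_k-\frac i\kappa L_{-1}\psi_k\Big\|^2\le1+1-2=0 .
\end{equation}
This is the relation (\ref{fock}) at $p=0$. It holds for $\tilde w_k$ as well, with the same vector $L_{-1}\psi_k$. Since $P_1w_k$ and $P_1\tilde w_k$ exhaust the atoms of $\mu$ and $\tilde\mu$ at $\omega=1$, we get
\begin{equation}\label{r1}
\nu(\{1\})=1 .
\end{equation}

Next apply $L_1$ to (\ref{par}). By (\ref{lowest}) the result is $P_0L_1w_k=i\kappa\psi_k+o(1)$. Comparison with (\ref{L1w}) shows that $P_0(1+N)w_k\to0$. The same holds for $\tilde w_k$, so none of the three measures has an atom at zero.

Write $m_n,\tilde m_n,r_n$ for the atoms of $\mu,\tilde\mu,\nu$ at $n\ge1$. By (\ref{smear}), as distributions,
\begin{align}
\langle\psi_k,[J(\theta+\theta'),J(\theta')]\psi_k\rangle&\to\sum_{n\ge1}m_n\big(e^{-in\theta}-e^{in\theta}\big),\label{c1}\\
\langle\psi_k,[J(\theta+\theta'),\tJ(\theta')]\psi_k\rangle&\to\sum_{n\ge1}\big(r_ne^{-in\theta}-\bar r_ne^{in\theta}\big).\label{c2}
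\end{align}
Both limits are periodic. The first is fixed on more than a full period by (\ref{loc1}), so $m_n=n$. In the same way $\tilde m_n=n$, and hence $|r_n|\le n$.

By (\ref{loc2}) the second limit is supported at $\theta\in2\pi\mathbb Z$. It is then a finite sum of derivatives of the periodic delta function, so its Fourier coefficients are the values of a polynomial in $n$. The bound on $r_n$ makes the degree at most one. The polynomial vanishes at $n=0$, since (\ref{c2}) has no constant term, and it equals $1$ at $n=1$ by (\ref{r1}). Thus $r_n=n$, and
\begin{equation}\label{neumann}
\big\|\big(J(g)-\tJ(g)\big)\psi_k\big\|^2\to
\sum_{n\ge1}|\hat g(n)|^2\,(m_n+\tilde m_n-2r_n)=0
\end{equation}
for every $g\in C_c^\infty(\RR)$. The limiting measures do not depend on the subsequence, so (\ref{neumann}) holds along the whole ground sequence. It is the Neumann condition $\pd_\sigma Y=0$ at $\sigma=0$, and by periodicity also at $\sigma=\pi$.

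\subsection{The continuum}

A string with Neumann ends can be given any momentum $p$, at an energy cost $\ap p^2$. To make this precise let $H_f=e^{-iY_f}L_0e^{iY_f}$, which has the same spectrum as $L_0$. Fix $p\in\RR$ and set $\lambda=h_0+\ap p^2$. By (\ref{can}),
\begin{equation}\label{boost}
(H_f-\lambda)\psi_k=N\psi_k+\dot Y_f\psi_k+(a_f-\ap p^2)\psi_k .
\end{equation}
Let $f_e(\theta)=f(|\theta|)$. Equations (\ref{vel}), (\ref{neumann}) and (\ref{smear}) give $\dot Y_f\psi_k=\pi\sqrt{2\ap}\,\hat f_e(N)w_k+o(1)$. Hence
\begin{equation}\label{small}
\lim_k\|(1+L_0)^{-1/2}\dot Y_f\psi_k\|^2
=2\pi^2\ap\sum_{n\ge1}\frac{n\,|\hat f_e(n)|^2}{1+h+n}
\le\pi\ap\Big\|f-\frac p\pi\Big\|^2 .
\end{equation}
The last step is Parseval's identity for $f_e-p/\pi$ on $(-\pi,\pi)$, whose nonzero Fourier modes are those of $f_e$.

We also need to compare $H_f$ with $L_0$. From (\ref{can}) we have $H_f+H_{-f}=2L_0+2a_f$. As $H_f\ge0$, this gives $H_{-f}\le2L_0+2a_f$. Conjugating by $e^{iY_f}$ we find $L_0\le2H_f+2a_f$, and therefore
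\begin{equation}\label{comp}
(1+H_f)^{-1}\le(2+2a_f)(1+L_0)^{-1}.
\end{equation}
The spectral theorem for $H_f$, together with (\ref{boost})--(\ref{comp}), now yields
\begin{align}
\inf_{x\in\spec L_0}\frac{|x-\lambda|}{\sqrt{1+x}}
&\le\limsup_k\|(1+H_f)^{-1/2}(H_f-\lambda)\psi_k\|\nonumber\\
&\le\sqrt{2+2a_f}\,\Big(\sqrt{\pi\ap}\,\Big\|f-\frac p\pi\Big\|+|a_f-\ap p^2|\Big).
\end{align}
Let $f\to p/\pi$ in $L^2(0,\pi)$. Then $a_f\to\ap p^2$ and the right hand side tends to zero. The spectrum is closed, so it contains $\lambda$. This is our second result.

\begin{quote}
{\bf II.} {\it Let a sector with properties (i)--(iv) and $q>0$ have $h=\ap q^2/4$. Then every ground sequence obeys the Neumann condition (\ref{neumann}), and $\spec L_0=[\ap q^2/4,\infty)$.}
\end{quote}

\section{Brane tension and the bottom of the spectrum}

\subsection{The tension measure}

Now put the same brane at both ends of the strip. The identity operator defines a state $\Omega$ with $L_0\Omega=0$. Its squared norm is the disc amplitude, which is proportional to the total tension and may be infinite. We assume only that the tension in a bounded region is finite. To measure position we use $X_f$ with $\int f\,d\sigma=1$; the center of mass corresponds to $f\to1/\pi$. The precise assumption is the following.

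\begin{itemize}
\item[(v)] For each such $f$ and each $F\in C_c^\infty(\RR^d)$ there is a vector $F(X_f)\Omega\in\cD$, linear in $F$ and not always zero, on which functions of $X_f$ act by multiplying $F$. The equation $L_0\Omega=0$ holds locally: $F(X_f)L_0\,G(X_f)\Omega=0$ whenever $G=1$ near the support of $F$.
\end{itemize}

By the spectral theorem there is a nonzero, locally finite measure $\rho_f$ on $\RR^d$ such that
\begin{equation}
\|F(X_f)\Omega\|^2=\int|F|^2d\rho_f .
\end{equation}
It describes how the disc amplitude is distributed in space. With $B_R$ the ball of radius $R$ about the origin, we define the growth exponents
\begin{equation}
\gamma_f=\liminf_{R\to\infty}\frac{\log\rho_f(B_R)}{R},\qquad
\gamma=\liminf_{f\to1/\pi}\gamma_f ,
\end{equation}
where the second limit is taken in $L^2(0,\pi)$. For the filling brane a shift of $Y$ by $y$ multiplies the disc amplitude by $e^{-qy}$. So $d\rho_f\propto e^{-qy}d^dx$ and $\gamma=q$.

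\subsection{An upper bound}

Write $U_\ell=e^{i\ell\cdot X_f}$. In the double commutator computed from (\ref{can}), the terms with $L_0$ and $\dot X_f$ cancel:
\begin{equation}
[U_{\ell'},[L_0,U_\ell]]=-2a_f\,\ell\cdot\ell'\;U_{\ell+\ell'} .
\end{equation}
By Fourier transformation, for real $F=F(X_f)$,
\begin{equation}
2FL_0F-F^2L_0-L_0F^2=2a_f|\nabla F|^2 .
\end{equation}
This is the localization formula familiar for Schr\"odinger operators \cite{CFKS}. Take its expectation value in $G(X_f)\Omega$, with $G=1$ near the support of $F$. The second and third terms vanish by (v), and we are left with
\begin{equation}\label{hardy}
a_f\int|\nabla F|^2d\rho_f=\langle F\Omega,L_0F\Omega\rangle\ge h\int F^2d\rho_f .
\end{equation}

Choose $F=\chi\,e^{-\beta\sqrt{1+|x|^2}}$ with $0<\beta<\sqrt{h/a_f}$. Here $\chi$ is a smooth cutoff with $0\le\chi\le1$ and $|\nabla\chi|\le1$, equal to one on $B_{R-2}$ and supported in $B_R$. In the norm of $L^2(\rho_f)$,
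\begin{equation}
\sqrt{h/a_f}\;\|F\|\le\|\nabla F\|\le\beta\|F\|+e^{-\beta(R-2)}\rho_f(B_R)^{1/2}.
\end{equation}
For large $R$ the norm $\|F\|$ stays away from zero, so $\rho_f(B_R)\ge Ce^{2\beta R}$ with $C>0$. Thus $\gamma_f\ge2\sqrt{h/a_f}$. As $f\to1/\pi$ we have $a_f\to\ap$, and hence $\gamma\ge2\sqrt{h/\ap}$. Combining this with I and II gives our third result.

\begin{quote}
{\bf III.} {\it Every brane with properties (i)--(v) has $\gamma\ge q$ and $\ap q^2/4\le h\le\ap\gamma^2/4$. If its tension grows no faster than that of the filling brane, in the sense that $\gamma\le q$, then $\gamma=q$, its lowest states are Neumann in $Y$, and}
\[
\spec L_0=[\ap q^2/4,\infty).
\]
\end{quote}

\subsection{Growth in the effective action}

The condition $\gamma\le q$ is natural for a tachyon condensate on the filling brane. We can check that it is automatic in the approximation used in \cite{GR}, where the action is
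\begin{equation}
S\propto\int d^dx\,e^{-qy-T}\big[\ap|\nabla T|^2+1+T\big]
\end{equation}
and the tension measure is $e^{-qy-T}d^dx$. This check is not used in the proofs above.

In terms of $\varphi=e^{-T/2}$ the equation of motion is
\begin{equation}\label{eom}
2\ap(-\Delta+q\pd_y)\varphi=\varphi\log\varphi .
\end{equation}
Let $\varphi>0$ be any smooth solution on $\RR^d$, and put $\zeta=(1-|x-x_0|^2)_+^3$. Near the edge of its support $\Delta\zeta$ is positive and dominates $q|\nabla\zeta|$. Hence $2\ap(-\Delta-q\pd_y)\zeta\le C\zeta$ everywhere. Integrating (\ref{eom}) against $\zeta$ we find
\begin{equation}
\int\zeta\,\varphi\log\varphi\le C\int\zeta\,\varphi .
\end{equation}
Since $\varphi\log\varphi$ is bounded below and superlinear, this bounds $\varphi$ and both sides of (\ref{eom}) in $L^1$ on unit balls, uniformly in their position. Interior elliptic estimates give a uniform local $L^p$ bound for some $p>1$. Because $|\varphi\log\varphi|\le C_\eta(1+\varphi^{1+\eta})$ for every $\eta>0$, finitely many applications of the $W^{2,p}$ estimate and Sobolev embedding make $\varphi$ bounded. So $T$ is bounded below, and the tension measure of any solution is at most a constant times that of the filling brane.

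\section{Tachyon condensation and the $c=1$ barrier}

\subsection{The Liouville direction}

A brane of finite total tension has a normalizable state of weight zero, which contradicts I. More generally, a brane localized in $y$, with bounded tension per unit volume of the other directions, has $\rho_f(B_R)=O(R^{d-1})$. It would have $\gamma=0$, which contradicts III. This proves the conjecture of \cite{GR} with no ansatz for the tachyon and no truncation of the open string fields. Result III also excludes a brane that fills only the strong coupling half of space, and any other brane whose tension grows with an exponent smaller than $q$.

The boundary state of \cite{RR} was built so that its annulus amplitude equals that of an ordinary Dirichlet boson. The linear dilaton has central charge $c=1+6\ap q^2$, so its open string weights are $(c-1)/24+n=h_0+n$ with $n=0,1,\dots$ This spectrum saturates the bound and is discrete, which contradicts II. Although the state satisfies Cardy's condition, it does not come from a boundary condition of the free linear dilaton with properties (i)--(iv).

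\subsection{The tachyon mass}

Let us restore the time coordinate. An on-shell state of frequency $E$ obeys $\ap E^2=L_0+n_0-1$, where $n_0\ge0$ is the level of the timelike oscillators. Spatial states of weight below $h+1$ are Virasoro primaries, so they give physical states with $n_0=0$. The lowest mass, $m^2=\inf E^2$, is therefore given by $\ap m^2=h-1$. From I and (\ref{crit}),
\begin{equation}\label{mass}
m^2\ge-\frac{D-2}{24\,\ap}
\end{equation}
for strings between any two static branes. By III, equality holds on every brane with $\gamma\le q$.

In \cite{GR} the $c=1$ barrier is explained as a Breitenlohner-Freedman bound for a tachyon field propagating in the linear dilaton. For open strings we now have a version that does not refer to a particular brane. In $D=2$ no static brane, and no pair of them, carries a tachyon. For $2<D<26$ every static brane with $\gamma\le q$ has a tachyon of exactly the same mass as the filling brane. Within this class a condensate can remove the brane, but it cannot make it more stable.

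\subsection{Superstrings}

Results I--III use nothing about the other world sheet fields except unitarity. They apply as they stand to the Neveu-Schwarz sector of superstrings in a linear dilaton background. With $\ap q^2=(10-D)/4$ and intercept $1/2$, the bound becomes $m^2\ge-(D-2)/(16\ap)$. The lowest state may now be removed by the GSO projection. The absence of localized branes is unaffected. In particular the tachyon profiles $T=x_i\Gamma^i$ that represent K-theory classes cannot end in a static brane of finite tension per unit volume when $y$ is one of the transverse coordinates $x_i$.

\section{Closing comments on the hypotheses}

The vanishing of the closed string tachyon is essential. With a Liouville potential $\pd Y$ is no longer chiral and result I fails: the ZZ brane has a state of weight zero \cite{ZZ}, and FZZT branes can have bound states below the continuum \cite{Tes}. Our bound shows that no choice of boundary interaction can reproduce these states without the closed string condensate.

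The condition $q\neq0$ is essential in II. At $q=0$ the Dirichlet brane has $h=h_0=0$ and a discrete spectrum. The proof breaks down at (\ref{par}), where it is the anomaly $\kappa$ that ties the left and right currents to the same vector $L_{-1}\psi_k$.

Finally, our results concern static branes at string tree level, and they determine the spectrum as a set, without multiplicities. The lower bound and the exclusion of localized branes need no growth hypothesis. The equality $h=h_0$ uses $\gamma\le q$, and we have not determined whether a brane of faster growth can have $h>h_0$.

\end{document}
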